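\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\calo}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\sq}{\mathsf q}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\eps}{\epsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
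\newtheorem{remark}[equation]{Remark}
\newtheorem*{stand}{Standing Assumption}

\begin{document}

\title{Quantized symplectic oscillator algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q$ not a root of unity, we classify the PBW deformations of the smash product of quantum symplectic space with $U_q(\mathfrak{sp}_{2n})$. We determine their centers and their finite dimensional simple modules, and we decide when complete reducibility holds. The center is always a polynomial ring in $n$ variables. For $n=1$ this corrects the published statement that it is trivial.
\end{abstract}
\maketitle

\section{Introduction}

The infinitesimal Hecke algebras of $\mathfrak{sp}_{2n}$ are the PBW deformations of $S(\C^{2n})\rtimes U(\mathfrak{sp}_{2n})$. Etingof, Gan and Ginzburg classified them in \cite[Theorem 4.2]{EGG}. The case $n=1$ was studied by Khare \cite{Kh}, and its center was found by Tikaradze and Khare \cite{TK}. Losev and Tsymbaliuk \cite{LT} later identified these algebras, for all $n$, with central reductions of finite $W$-algebras, and so obtained their centers.

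A $q$-analogue for $n=1$ was constructed by Gan, Guay and Khare \cite{GGK}. They studied its Verma modules and its category $\calo$, classified its finite dimensional simple modules, and gave a criterion for complete reducibility. Walton and Witherspoon \cite{WW} recovered its PBW property and asked about versions of higher rank, phrasing the question for $U_q(\mathfrak{sl}_n)$. Here we treat the symplectic version, which is the one that matches \cite{EGG}, in every rank.

Fix $n\ge1$ and a number $q\in\C^\times$ that is not a root of unity. Let $U=U_q(\mathfrak{sp}_{2n})$, and let $V$ be its vector representation. Write $V\otimes V=S^2\oplus\Lambda$, where $S^2$ is generated by the square of a highest weight vector and $\Lambda$ is the complementary submodule. The algebra $S=TV/(\Lambda)$ is quantum symplectic space.

\begin{definition}
For a linear map $\kappa:\Lambda\to U\oplus(V\otimes U)$, put
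\[
A_\kappa=(TV\rtimes U)/(r-\kappa(r):r\in\Lambda),
\]
filtered by $\deg U=0$ and $\deg V=1$. We say that $A_\kappa$ is PBW, or is a \emph{quantized symplectic oscillator algebra of rank $n$}, if the natural surjection $S\rtimes U\to\gr A_\kappa$ is bijective.
\end{definition}

For $n=1$ these are the algebras of \cite{GGK}, whose quantum parameter is our $q^2$. Let $\C[u]_{<n}$ be the space of polynomials of degree less than $n$, and for $g\in\C[u]$ put $\cP_g=g+\C[u]_{<n}$. We prove the following.
\begin{itemize}
\item The PBW algebras are explicit algebras $A_g$, indexed by $g\in\C[u]/\C[u]_{<n}$. (Theorem \ref{pbw})
\item The center of $A_g$ is a polynomial ring in $n$ variables, with spectrum $\cP_g$. (Theorem \ref{center})
\item If $\deg g\ge n$, then $\calo$ is a direct sum of highest weight categories, each with finitely many simple objects. (Theorem \ref{hwc})
\item The finite dimensional simple modules with central character $P\in\cP_g$, and their characters, are read off from the zeros of $P$ among the points $\pm(q^{m}+q^{-m})$, $m$ odd. (Theorem \ref{fd})
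\item Complete reducibility holds if and only if no $P\in\cP_g$ has $n+2$ such zeros with the same sign. In particular it holds whenever $\deg g=n+1$. (Theorem \ref{weyl})
\end{itemize}

\begin{remark}\hfill
\begin{enumerate}
\item The second result contradicts \cite[Theorem 11.1]{GGK}, which asserts that the center of every nontrivial deformation of rank one consists of scalars. In \S\ref{srankone} we write down the central generator and locate the slip in that proof. For the undeformed algebra of rank one, the center was computed by Bavula and Lu \cite{BL}.
\item We work with Mickelsson step operators. The matrix coefficients in \S\ref{sstruct} are those of the seminormal form for BMW algebras \cite{LR,OR}, and the residue calculus goes back to Nazarov \cite{Na}. A potential and a central generating polynomial like ours appear in the work of Herlemont and Ogievetsky \cite{HO} on reduction algebras of $\mathfrak{gl}_n$; see also \cite{HW} for $\mathfrak{sp}_4$. Theorem \ref{fd} is parallel to the classification of Ding and Tsymbaliuk \cite{DT} for infinitesimal Cherednik algebras of $\mathfrak{gl}_n$.
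\item We do not treat roots of unity or other ground fields. We find the composition factors of Verma modules only for generic highest weights. \hfill$\Diamond$
\end{enumerate}
\end{remark}

\noindent{\bf Organization of the paper.}
The relations among the step operators are derived in \S\ref{sstruct}. They give the classification in \S\ref{spbw} and the center in \S\ref{scenter}. Category $\calo$ is the subject of \S\ref{so}. Finite dimensional modules are classified in \S\ref{sfd}, and their extensions are examined in \S\ref{sweyl}. We return to rank one in \S\ref{srankone}.

\section{Structure equations}\label{sstruct}

Our conventions for $U$ are those of \cite{Ja}, with $(\eps_i,\eps_j)=\delta_{ij}$ and simple roots $\eps_1-\eps_2,\dots,\eps_{n-1}-\eps_n,2\eps_n$. The Cartan part $U^0$ is spanned by the $K_\beta$ with $\beta$ in the root lattice. A \emph{weight} is a character of $U^0$. We write weights additively, and regard $\beta'\in\Z^n$ as the weight $K_\beta\mapsto q^{(\beta',\beta)}$. Let $L(\mu)$ be the simple $U$-module of highest weight $\mu$. Put
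\[
\I=\{\pm1,\dots,\pm n\},\quad \eps_{-i}=-\eps_i,\quad \rho=(n,\dots,1),
\]
\[
\zeta=q-q^{-1},\quad \theta=-q^{-2n-1},\quad \an x=x+x^{-1}.
\]
For $i\in\I$ define functions of a weight $\mu$ by
\[
x_i=q^{2(\rho,\eps_i)}\mu(K_{2\eps_i}),\qquad w_i=qx_i .
\]
Thus $x_{-i}=x_i^{-1}$, and adding $\eps_i$ to $\mu$ multiplies $x_i$ by $q^2$.

We use four standard facts. See \cite[Chapters 5, 6]{Ja} for the first, \cite{RTF,KS} for the second, and \cite{LR,OR,DRV} for the last two.

\begin{enumerate}
\item[(F1)] Finite dimensional $U$-modules are semisimple, and the simple ones obey Weyl's character formula, up to twisting by a sign character. The action on highest weight vectors identifies the center $\ZZ(U)$ with the ring of symmetric polynomials in $\an{x_1},\dots,\an{x_n}$.

\item[(F2)] The component of degree $d$ of $S$ is $L(d\eps_1)$. If $X_k,Y_k\in V$ have weights $\eps_k,-\eps_k$, then the ordered monomials $Y^aX^b$ form a basis of $S$, and the $X^b$ span a subalgebra.

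\item[(F3)] The braiding $T$ of $V\otimes V$ acts by $q$ on $S^2$, by $\theta$ on the trivial summand of $\Lambda$, and by $-q^{-1}$ on the rest of $\Lambda$. There are $U$-maps $\cu:\C\to V\otimes V$ and $\ca:V\otimes V\to\C$ such that
\begin{gather}
T-T^{-1}=\zeta(1-\cu\ca),\qquad (1\otimes\ca)(\cu\otimes1)=1_V,\label{skein}\\
(1\otimes T)(\cu\otimes1)=(T^{-1}\otimes1)(1\otimes\cu).\label{rot}
\end{gather}

\item[(F4)] The double braiding, multiplied by $q^{2n+1}$, is an invertible element $W\in\End(V)\otimes U$. It gives a $U$-automorphism $W_M$ of $V\otimes M$ for every $U$-module $M$. It acts by $w_i(\mu)$ on the summand $L(\mu+\eps_i)$ in \eqref{branch} below. On $V\otimes V\otimes M$, the operators $W_1=1\otimes W_M$ and $W_2=W_{V\otimes M}$ satisfy $W_2=TW_1T$.
\end{enumerate}

By a \emph{class} we mean a set $\Gamma$ of weights of one of two kinds.
\begin{itemize}
\item A \emph{generic class} is a coset $\lambda+\Z^n$ such that $q,x_1(\lambda),\dots,x_n(\lambda)$ are multiplicatively independent.
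\item A \emph{dominant class} $\Gamma_\sigma$ consists of the weights $\sigma+\beta$ with $\beta_1\ge\dots\ge\beta_n\ge0$, where $\sigma$ is a fixed weight with $\sigma(K_{\beta'})=\pm1$ for all $\beta'$. These are the highest weights of finite dimensional simple $U$-modules.
\end{itemize}
For $\mu$ in a class $\Gamma$, the $2n$ numbers $x_i(\mu)$ are distinct, and
\begin{equation}\label{branch}
V\otimes L(\mu)=\bigoplus_{i:\ \mu+\eps_i\in\Gamma}L(\mu+\eps_i).
\end{equation}
In a generic class, the $L(\mu)$ are Verma modules with distinct central characters. Hence for $E=V^{\otimes d}$, or a submodule of it, $E\otimes L(\mu)$ is semisimple and contains $L(\mu+\beta)$ exactly $\dim E_\beta$ times. A generic class is Zariski dense in the torus of weights, so no nonzero element of $U$ kills all of its modules $L(\mu)$; cf.\ \cite[5.11]{Ja}.

For $\mu\in\Gamma$ put
\begin{gather*}
\chi(x)=\prod_{k=1}^n(\an x-\an{x_k}),\qquad
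\chi_i=\prod_{1\le k\le n,\ k\ne|i|}(\an{x_i}-\an{x_k}),\\
\gamma_i=\frac1{(x_i-x_i^{-1})\chi_i}=\Res_{x=x_i}\frac{dx}{x\chi(x)} .
\end{gather*}
The coefficients of $\chi$ may be regarded as elements of $\ZZ(U)$.

\medskip
\noindent{\bf Step operators.}
A \emph{$\Gamma$-module} is a $TV\rtimes U$-module $N$ that is a direct sum of $U$-modules $L(\mu)$, $\mu\in\Gamma$. Put $N^\mu=\Hom_U(L(\mu),N)$ for $\mu\in\Gamma$, and $N^\mu=0$ otherwise. A $U$-map $p:L(\mu')\to V^{\otimes d}\otimes L(\mu)$ defines an operator
\[
z(p):N^\mu\to N^{\mu'},\qquad f\mapsto(\text{action})\circ(1\otimes f)\circ p .
\]
Fix embeddings $\iota_i$ of the summands in \eqref{branch}, and let $z_i=z(\iota_i):N^\mu\to N^{\mu+\eps_i}$. We set $z_i=0$ if $\mu$ or $\mu+\eps_i$ is not in $\Gamma$. To give the action of $TV$ is the same as to give these linear maps, and they may be arbitrary.

Composing the $\iota_i$ along a path in $\Gamma$ with successive steps $\eps_{i_1},\dots,\eps_{i_d}$ gives a map $p_{i_1\dots i_d}$, with $z(p_{i_1\dots i_d})=z_{i_d}\cdots z_{i_1}$. The first step corresponds to the rightmost factor $V$. The paths from $\mu$ to $\mu'$ give a basis of $\Hom_U(L(\mu'),V^{\otimes d}\otimes L(\mu))$.

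Write $\cu\otimes1_{L(\mu)}=\sum_ip_i$, with $p_i\in\C p_{i,-i}$. Since $\cu$ is a nondegenerate tensor, $p_i\ne0$ whenever $\mu+\eps_i\in\Gamma$. Define $\tau_i\in\End N^\mu$ by
\[
z(p_i)=\gamma_i\tau_i,
\]
with $\tau_i=0$ if $\mu+\eps_i\notin\Gamma$. In all cases, $\tau_i$ is a nonzero multiple of $z_{-i}z_i$.

Let $\kappa:\Lambda\to U$ be equivariant for the adjoint action. Equivalently, $r\otimes m\mapsto\kappa(r)m$ is a $U$-map $\Lambda\otimes M\to M$ for every $M$; we call this map $\kappa$ too. Since $\Lambda$ is the image of $T-q$, a $\Gamma$-module is an $A_\kappa$-module if and only if, on every $N^\mu$,
\begin{align}
z((T-q)p_{ij})&=0\qquad(j\ne\pm i),\label{R1}\\
z((T-q)p_i)&=\kappa\circ(T-q)p_i .\label{R2}
\end{align}
The right side of \eqref{R2} is a scalar. There is no condition on $p_{ii}$: the calculation in the next proof gives $Tp_{ii}=qp_{ii}$.

\begin{lemma}\label{square}
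Let $j\ne\pm i$, and suppose the path $p_{ij}$ from $\mu$ lies in $\Gamma$. Then
\[
(T-q)p_{ij}=-b_{ij}p_{ij}+p',\qquad b_{ij}(\mu)=\frac{q^{-1}x_j-qx_i}{x_j-x_i}\ne0,
\]
where $p'$ is a multiple of $p_{ji}$ (zero if that path leaves $\Gamma$). So \eqref{R1} says $z(p')=b_{ij}z_jz_i$. In particular, \eqref{R1} implies that $z_jz_i\in\C z_iz_j$ on every $N^\mu$, whenever $j\ne-i$.
\end{lemma}

\begin{proof}
The map $\ca$ kills $p_{ij}$, so $W_2T^{-1}=TW_1$ gives $W_2(T-\zeta)p_{ij}=TW_1p_{ij}$. The operators $W_1,W_2$ are diagonal in the path basis, with eigenvalues $w_i,w_j$ on $p_{ij}$. Hence the diagonal entry of $T$ is $\zeta w_j/(w_j-w_i)=q-b_{ij}$. Finally $b_{ij}\ne0$, because $x_i(\mu+\eps_i)\ne x_j(\mu+\eps_i)$.
\end{proof}

For the rest of this section $\Gamma$ is generic. Define scalars $d_i=(\ca\otimes1)p_i$.

\begin{lemma}\label{zero}
We have $d_i=\gamma_i(\mu)/\gamma_{-i}(\mu+\eps_i)$. Moreover, for any linear map $z$ on the span of the $p_i$, with $z(p_i)=\gamma_i\tau_i$,
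\begin{equation}\label{main}
z((T-q)p_i)=\zeta d_i\Big(\frac{\tau_i}{\chi(qw_i)}-\sum_{j\in\I}\frac{\gamma_j\tau_j}{1-w_iw_j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $Tp_i=\sum_jT_{ji}p_j$. We have $W_1p_i=w_ip_i$, $W_2p_i=w_i^{-1}p_i$ and $\cu\ca p_i=d_i\sum_jp_j$. So $W_2(T-\zeta+\zeta\cu\ca)=TW_1$ gives
\begin{equation}\label{Tji}
T_{ji}=\zeta\,\frac{\delta_{ij}-d_i}{1-w_iw_j}.
\end{equation}
The equation $T\cu=\theta\cu$ becomes
\begin{equation}\label{cauchy}
\frac{\zeta}{1-w_j^2}-\sum_i\frac{\zeta d_i}{1-w_iw_j}=\theta\qquad(j\in\I).
\end{equation}
Cauchy's determinant shows that this system determines the $d_i$. Consider the form
\[
\frac{\chi(q^2x)}{\chi(x)}\cdot\frac{q^2x-q^{-2}x^{-1}}{qx-q^{-1}x^{-1}}\cdot\frac{dx}{x(1-qw_jx)} .
\]
It is regular at $\infty$. It is also regular at $x=1/(qw_j)$, where $\chi(q^2x)=0$. Its residue at $0$ is $-\theta$, and its residue at $\pm q^{-1}$ is $\zeta/(2(1\mp w_j))$. The remaining poles are the $x_i$. By the residue theorem, the solution of \eqref{cauchy} is
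\begin{equation}\label{di}
\zeta d_i=-\gamma_i\,\chi(qw_i)\,\frac{qw_i-q^{-1}w_i^{-1}}{w_i-w_i^{-1}} .
\end{equation}
As $\an{q^2x_i}-\an{x_i}=\zeta(w_i-w_i^{-1})$, this is the first assertion. The second follows from \eqref{Tji}, \eqref{di} and the identity
\[
\frac{\zeta}{1-w^2}-q=-\frac{qw-q^{-1}w^{-1}}{w-w^{-1}}.\qedhere
\]
\end{proof}

For $g\in\C[u]$ define
\[
\Phi_g(w)=(\Res_{x=0}+\Res_{x=\infty})\ \frac{g(\an{qx})}{(1-qwx)\chi(x)}\,\frac{dx}x\ \in\ \ZZ(U)[w^{\pm1}].
\]
This vanishes if $\deg g<n$. If $g(\an x)=x^m+x^{-m}$ with $m\ge n$, then
\[
\Phi_g(w)=q^{-m}\sum_{a=0}^{m-n}(qw)^aH_{m-n-a}+q^m\sum_{a=1}^{m-n}(qw)^{-a}H_{m-n-a},
\]
where $H_k$ is the complete symmetric polynomial of degree $k$ in the $2n$ variables $x_i$. The residue theorem gives
\begin{equation}\label{res}
\frac{g(\an w)}{\chi(qw)}-\sum_{j\in\I}\frac{\gamma_j\,g(\an{w_j})}{1-ww_j}=\Phi_g(w).
\end{equation}

\begin{corollary}\label{homog}
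View \eqref{R2} as a linear system for $(\tau_i)_{i\in\I}$. The solutions of the homogeneous system are $\tau_i=R(\an{w_i})$ with $\deg R<n$. Hence, for any equivariant $\kappa$, any $n$ of the $\tau_i$ determine the others as affine linear functions with scalar coefficients.
\end{corollary}

\begin{proof}
These are solutions, by \eqref{main} and \eqref{res}. They form a space of dimension $n$, since the $\an{w_i}$ are distinct. The system has $2n$ unknowns and rank $\dim\Lambda_0=n$, so there are no others.
\end{proof}

\begin{lemma}\label{comm}
If \eqref{R1} holds, then $\tau_jz_i=z_i\tau_j$ for $j\ne\pm i$, and $\tau_{-i}z_i=z_i\tau_i$.
\end{lemma}

\begin{proof}
Consider the two maps $L(\mu+\eps_i)\to V^{\otimes3}\otimes L(\mu)$ given by
\[
\xi=(\cu\otimes1\otimes1)\iota_i,\qquad \xi'=(1\otimes\cu\otimes1)\iota_i .
\]
The components of $\xi$ lie on the paths $(i,k,-k)$, and $z$ sends them to $\gamma_k(\mu+\eps_i)\tau_kz_i$. The components of $\xi'$ lie on the paths $(k,-k,i)$, and $z$ sends them to $\gamma_k(\mu)z_i\tau_k$.

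By \eqref{rot}, $(1\otimes T)\xi=(T^{-1}\otimes1)\xi'$. Take the component on the path $(j,i,-j)$, where $j\ne\pm i$. On the left $T$ preserves the third step, and on the right $T^{-1}$ preserves the first. So only $k=j$ contributes, on either side. The relevant off-diagonal entries of $T$ and $T^{-1}$ agree, and Lemma \ref{square} yields
\[
b_{ij}(\mu)\,\gamma_j(\mu+\eps_i)\,\tau_jz_i=b_{-j,i}(\mu+\eps_j)\,\gamma_j(\mu)\,z_i\tau_j .
\]
The two scalars are equal and nonzero, because
\[
b_{-j,i}(\mu+\eps_j)=\frac{q(x_ix_j-1)}{q^2x_ix_j-1},\qquad
\frac{\gamma_j(\mu+\eps_i)}{\gamma_j(\mu)}=\frac{q^2(x_j-x_i)(x_ix_j-1)}{(x_j-q^2x_i)(q^2x_ix_j-1)} .
\]

Next let $\xi_0,\xi_0'$ be the components of $\xi,\xi'$ on the path $(i,-i,i)$. The map $1\otimes\ca\otimes1$ kills the other components of $\xi$, so by \eqref{skein} it sends $\xi_0$ to $\iota_i$. It sends $\xi'_0$ to $d_i\iota_i$. Therefore $\xi'_0=d_i\xi_0$, and
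\[
\gamma_i(\mu)\,z_i\tau_i=d_i\,\gamma_{-i}(\mu+\eps_i)\,\tau_{-i}z_i .
\]
Lemma \ref{zero} finishes the proof.
\end{proof}

\section{PBW Theorem}\label{spbw}

\begin{theorem}\label{pbw}
For each $g\in\C[u]$ there is a unique equivariant map $\kappa_g:\Lambda\to U$ such that, on $V\otimes V\otimes M$ for every $U$-module $M$,
\begin{equation}\label{kappa}
\kappa_g\circ(T-q)=\zeta\,(\ca\otimes1)\circ(1\otimes\Phi_g(W)).
\end{equation}
Here the coefficients of $\Phi_g$ act on $M$. An algebra $A_\kappa$ is PBW if and only if $\kappa=\kappa_g$ for some $g$. The map $g\mapsto\kappa_g$ is linear, with kernel $\C[u]_{<n}$.
\end{theorem}

We write $A_g$ for $A_{\kappa_g}$. Throughout this section, $\Gamma$ is a fixed generic class.

We first construct $\kappa_g$. The right side of \eqref{kappa} is given by an element of $(V\otimes V)^*\otimes U$. For $M=L(\mu)$, it sends $p_i$ to $\zeta d_i\Phi_g(w_i)$ and kills the other isotypic components. By \eqref{main} and \eqref{res} it equals $z\circ(T-q)$, where $z(p_j)=\gamma_jg(\an{w_j})$. So it vanishes on $S^2\otimes L(\mu)$ for all $\mu\in\Gamma$, and hence on $S^2$. This proves that $\kappa_g$ exists, and uniqueness is clear. By Corollary \ref{homog}, relation \eqref{R2} for $\kappa_g$ now reads
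\begin{equation}\label{R2g}
\tau_i=P_{[\mu]}(\an{w_i})\quad(i\in\I),\qquad\text{for some }P_{[\mu]}\in g+\End(N^\mu)[u]_{<n}.
\end{equation}

For $\beta\in\Z^n$, fix a word $z^\beta$ in the $z_i$ that shifts weights by $\beta$ and has the minimal length $|\beta|=\sum|\beta_k|$. By Lemma \ref{square}, any two such words are multiples of each other. In the next three lemmas $\kappa:\Lambda\to U$ is equivariant.

\begin{lemma}\label{span}
Let $N$ be a $\Gamma$-module over $A_\kappa$. The operators $\tau_1,\dots,\tau_n$ on $N^\lambda$ commute. Every word of length $d$ from $N^\lambda$ to $N^{\lambda+\beta}$ equals $z^\beta\phi(\tau_1,\dots,\tau_n)$ for a polynomial $\phi$ with $|\beta|+2\deg\phi\le d$.
\end{lemma}

\begin{proof}
By Lemma \ref{comm}, $\tau_j$ commutes with $z_{-i}z_i$ for $j\ne\pm i$. This gives the first claim. Let $\mathcal T$ be the span of $1$ and all the $\tau_j$. By Corollary \ref{homog}, it is spanned by $1$ and any $n$ of them. So Lemma \ref{comm} gives $\mathcal Tz_i\subset z_i\mathcal T$.

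A word that is not of minimal length contains letters $z_i$ and $z_{-i}$ with no $z_{\pm i}$ between them. Bring these together using Lemma \ref{square}. Their product lies in $\mathcal T$, and can be moved to the right end of the word. Now use induction on $d$.
\end{proof}

Put $M(\lambda)=A_\kappa\otimes_UL(\lambda)$, and let $f_0\in M(\lambda)^\lambda$ be the map $v\mapsto1\otimes v$. For $a\in\Z_{\ge0}^n$ write $\tau^a=\tau_1^{a_1}\cdots\tau_n^{a_n}$.

\begin{lemma}\label{crit}
The algebra $A_\kappa$ is PBW if and only if, for all $\lambda\in\Gamma$ and all $\beta$, the vectors $z^\beta\tau^af_0$ are linearly independent. In that case they form a basis of $M(\lambda)^{\lambda+\beta}$, and $\bigoplus_{\lambda\in\Gamma}M(\lambda)$ is a faithful module.
\end{lemma}

\begin{proof}
Lift $S$ to a graded $U$-submodule of $TV$. Multiplication maps $S^{\le d}\otimes U$ onto the filtered piece $F_dA_\kappa$, and PBW means that these maps are injective. The $L(\lambda)$ are jointly faithful over $U$. So PBW is equivalent to the injectivity of the surjections $S^{\le d}\otimes L(\lambda)\to F_dM(\lambda)$, for all $d$ and $\lambda$, and it implies the last assertion.

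By (F2), the multiplicity of $L(\lambda+\beta)$ in the source is the number of $a$ with $|\beta|+2|a|\le d$. By Lemma \ref{span}, the corresponding vectors $z^\beta\tau^af_0$ span the multiplicity space in the target.
\end{proof}

\begin{lemma}\label{thin}
Suppose that $A_\kappa$ is PBW, and let $\lambda\in\Gamma$. There is a $\Gamma$-module $N$ over $A_\kappa$, with $\dim N^\mu=1$ for all $\mu\in\Gamma$, in which the scalars $\tau_i(\mu)$ satisfy $\tau_1(\lambda)=\dots=\tau_n(\lambda)=1$ and
\begin{equation}\label{shift}
\tau_j(\mu+\eps_i)=\tau_j(\mu)\quad(j\ne\pm i),\qquad \tau_{-i}(\mu+\eps_i)=\tau_i(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak m=(\tau_1-1,\dots,\tau_n-1)$. By Lemmas \ref{span} and \ref{crit}, the spaces $z^\beta\mathfrak mf_0$ have codimension one and define a submodule of $M(\lambda)$. Let $N$ be the quotient. Words of minimal length do not kill $N^\lambda$. So between any two neighbouring weights, the step leading away from $\lambda$ is nonzero. Lemma \ref{comm}, applied to that step, gives \eqref{shift}.
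\end{proof}

\begin{proof}[Proof of Theorem \ref{pbw}]\hfill

\noindent{\bf Step 1: $A_g$ is PBW.}
Apply Lemma \ref{thin} to $A_0=S\rtimes U$. By Corollary \ref{homog}, if $n$ of the $\tau_i(\mu)$ equal $1$, then all of them do. Since $2n-1\ge n$, it follows from \eqref{shift} that $\tau_i(\mu)=1$ for all $i$ and $\mu$. In particular every step operator is nonzero.

Given $P\in\cP_g$, define a new $\Gamma$-module $N(P)$ as follows. For $i>0$, multiply the map $z_i$ on $N^\mu$ by $P(\an{w_i(\mu)})$, and leave the maps $z_{-i}$ alone. Relation \eqref{R1} is preserved, because a step $j\ne\pm i$ does not change $w_i$. Since $w_{-i}(\mu)=w_i(\mu-\eps_i)^{-1}$, we now have $\tau_i=P(\an{w_i})$ for all $i\in\I$. By \eqref{R2g}, $N(P)$ is an $A_g$-module.

Suppose that $z^\beta\phi(\tau)f_0=0$ in $M(\lambda)$. Map $M(\lambda)$ to $N(P)$ by sending $f_0$ to a nonzero vector. For $P$ outside finitely many hyperplanes, $z^\beta\ne0$ on $N(P)^\lambda$. For these $P$ we obtain
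\[
\phi\big(P(\an{w_1}),\dots,P(\an{w_n})\big)=0.
\]
The arguments are affine coordinates on $\cP_g$, so $\phi=0$. By Lemma \ref{crit}, $A_g$ is PBW.

\smallskip
\noindent{\bf Step 2: The kernel.}
Define $D:\C[u]\to\C[u]$ by
\[
(Dg)(\an x)=\frac{g(\an{qx})-g(\an{q^{-1}x})}{x-x^{-1}} .
\]
Since $q$ is not a root of unity, $D$ lowers the degree of a nonconstant polynomial by exactly one, and is surjective. Evaluating on $N(g)$ gives
\begin{equation}\label{trace}
\kappa_g(\cu)=\sum_{i\in\I}\gamma_ig(\an{w_i})=\sum_{j=1}^n\frac{(Dg)(\an{x_j})}{\chi_j}.
\end{equation}
This is the divided difference of $Dg$ of order $n-1$, so it is nonzero if $\deg g\ge n$. If $\deg g<n$, then $\Phi_g=0$.

\smallskip
\noindent{\bf Step 3: There are no other deformations.}
Let $A_\kappa$ be PBW. Then $U\oplus(V\otimes U)$ embeds in $A_\kappa$. Applying the adjoint action to the relation $r=\kappa(r)$ shows that $\kappa$ is equivariant. The weights of $\Lambda$ lie in the root lattice and those of $V\otimes U$ do not, so $\kappa(\Lambda)\subset U$.

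We need the following observation.
\begin{quote}
$(*)$ If $\sum_{j=1}^n\pi_j(\an{x_j})/\chi_j$ agrees on $\Gamma$ with a polynomial in $\an{x_1},\dots,\an{x_n}$, for some functions $\pi_j$, then all the $\pi_j$ are restrictions of one polynomial.
\end{quote}
Indeed, the $\an{x_j}$ range independently over disjoint infinite sets. Fixing all variables but $\an{x_j}$ and multiplying by $\chi_j$, we see that $\pi_j$ is a polynomial. The equality is then one of rational functions. The absence of a pole along $\an{x_j}=\an{x_k}$ forces $\pi_j=\pi_k$.

Take $N$ as in Lemma \ref{thin}. By \eqref{shift} there are functions $f_1,\dots,f_n$ such that $\tau_{\pm j}=f_j(q^{\pm1}x_j)$. The element $\kappa(\cu)$ is central in $U$, and its value at $\mu$ is
\[
\sum_{i\in\I}\gamma_i\tau_i=\sum_{j=1}^n\frac1{\chi_j}\cdot\frac{f_j(qx_j)-f_j(q^{-1}x_j)}{x_j-x_j^{-1}} .
\]
By $(*)$ and the surjectivity of $D$, there is a polynomial $g$ such that each difference $f_j(w)-g(\an w)$ is a constant $c_j$.

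We claim that the $c_j$ are equal. Assume $n\ge2$, and consider the natural map $y=(T-q)W_1(\cu\otimes1):M\to\Lambda\otimes M$. Since $TW_1=W_2T^{-1}$, for $M=L(\mu)$ we have
\[
y=-q\sum_{i\in\I}(w_i+q^{2n}w_i^{-1})\,p_i .
\]
The composite $(\kappa-\kappa_g)\circ y$ is a central element of $U$. Computing $z(y)$ on $N$ and on $N(g)$, we find that its value at $\mu$ is
\[
-q\sum_{i\in\I}\gamma_i\,c_{|i|}\,(w_i+q^{2n}w_i^{-1})=-q(q-q^{2n-1})\sum_{j=1}^n\frac{c_j}{\chi_j}.
\]
As $q\ne q^{2n-1}$, the claim follows from $(*)$.

After adding a constant to $g$, we have $\tau_i=g(\an{w_i})$ on $N$. By \eqref{R2}, the maps $\kappa$ and $\kappa_g$ agree on $\Lambda\otimes L(\mu)$ for all $\mu\in\Gamma$. Hence $\kappa=\kappa_g$.
\end{proof}

\begin{stand}
In what follows $g\in\C[u]$ is fixed, $A=A_g$, and all $\Gamma$-modules are $A$-modules. \hfill$\Diamond$
\end{stand}

\section{Center}\label{scenter}

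For a Laurent polynomial $\phi$ with coefficients in $\ZZ(U)$, let $t(\phi)\in A$ be the image under multiplication of
\[
(1\otimes\phi(W))(\cu\otimes1)\in V\otimes V\otimes U .
\]
It commutes with $U$. For any class $\Gamma$ and any $\Gamma$-module $N$, it acts on $N^\mu$ by $\sum_i\phi(w_i)\gamma_i\tau_i$. Now put
\[
\phi_w(y)=\frac{\chi(qw)-\chi(qy^{-1})}{1-wy},\qquad
\Psi(w)=t(\phi_w)+\chi(qw)\Phi_g(w).
\]
Since $\phi_w(y)$ is a Laurent polynomial in $w$ and $y$, we have $\Psi(w)\in A[w^{\pm1}]$.

\begin{theorem}\label{center}
There are elements $\Omega_0,\dots,\Omega_{n-1}\in A$ such that
\[
\Psi(w)=\Omega(\an w),\qquad\text{where }\ \Omega(u)=g(u)+\sum_{k<n}\Omega_ku^k .
\]
The center $\ZZ(A)$ is the polynomial ring $\C[\Omega_0,\dots,\Omega_{n-1}]$. If $\Gamma$ is a generic or dominant class, $\mu\in\Gamma$, and $N$ is a $\Gamma$-module, then on $N^\mu$ we have
\begin{equation}\label{key}
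\tau_i=\Omega(\an{w_i})\qquad\text{for all } i\in\I.
\end{equation}
\end{theorem}

\begin{proof}
Since $\chi(qw_i^{-1})=0$, the element $\Psi(w)$ acts on $N^\mu$ by
\begin{equation}\label{psi}
\chi(qw)\Big(\sum_{i\in\I}\frac{\gamma_i\tau_i}{1-ww_i}+\Phi_g(w)\Big).
\end{equation}
Suppose first that $\Gamma$ is generic. By \eqref{R2g} and \eqref{res}, this operator is $P_{[\mu]}(\an w)$. The faithfulness in Lemma \ref{crit} shows that $\Psi$ has the stated form.

By Lemma \ref{comm}, the polynomial $P_{[\mu+\eps_i]}(u)z_i-z_iP_{[\mu]}(u)$ vanishes at the $2n-1$ points $\an{w_j(\mu)}$, $j\ne-i$. Its degree is less than $n$, so it is zero. Thus the $\Omega_k$ commute with $U$ and $V$ on a faithful module, and they are central.

For any class, $\chi(qw)/(1-ww_j)$ takes the value $\delta_{ij}/\gamma_i$ at $w=w_i^{-1}$. Evaluating \eqref{psi} there proves \eqref{key}.

Return to a generic class, and fix $\lambda$ in it. By \eqref{key}, the $\Omega_k$ and $\tau_1,\dots,\tau_n$ are related on $M(\lambda)^\lambda$ by an invertible affine substitution. By Lemma \ref{crit}, each $M(\lambda)^{\lambda+\beta}$ is therefore free of rank one over the polynomial ring in the $\Omega_k$. In particular the $\Omega_k$ are algebraically independent.

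Let $c$ be central. For each $\mu\in\Gamma$ it acts on the generator $f_0$ of $M(\mu)$, and so on all of $M(\mu)$, as some polynomial $c_\mu$ in the $\Omega_k$. There is a homomorphism $M(\mu)\to M(\lambda)$ sending $f_0$ to $z^{\mu-\lambda}f_0$. So $c_\mu-c_\lambda$ kills that vector, and $c_\mu=c_\lambda$ by freeness. Faithfulness now gives $c=c_\lambda$.
\end{proof}

We identify a character of $\ZZ(A)$ with the polynomial $P\in\cP_g$ to which it sends $\Omega(u)$, and denote its kernel by $\mathfrak m_P$.

\section{Category $\calo$}\label{so}

The algebra $A$ is graded by $\Z^n$. Put $\hgt\beta=(\beta,\rho)$, and let $A_{\ge d}$ be the span of the homogeneous elements of height at least $d$. For weights, write $\mu<\lambda$ if $\lambda-\mu$ lies in $\Z^n$ and has positive height.

\begin{definition}
The category $\calo$ consists of the finitely generated $A$-modules that are sums of weight spaces and in which each vector is killed by some $A_{\ge d}$.
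\end{definition}

Let $\cB_-$ be the set of products $fY^a$, and $\cB_+$ the set of products $X^be$, where $f$ and $e$ run over homogeneous bases of $U^-$ and $U^+$. By (F2) and Theorem \ref{pbw}, the products $yK_\beta x$ with $y\in\cB_-$, $x\in\cB_+$ form a basis of $A$, compatible with the filtration. The span of $\cB_+$ is a subalgebra in $\gr A$, but we do not claim this in $A$. The next lemma is a sufficient substitute.

\begin{lemma}\label{ideal}
The left ideal $AA_{\ge d}$ is the span $J_d$ of the basis elements $yK_\beta x$ with $\hgt x\ge d$.
\end{lemma}

\begin{proof}
Clearly $A_{\ge d}\subset J_d\subset AA_{\ge d}$. It suffices to show that $ax\in J_d$ when $a=yK_\beta x'$ is a basis element and $x\in\cB_+$ has height at least $d$. We use induction on $\deg a+\deg x$. The product $x'x$ is a combination of elements of $\cB_+$ of height at least $d$, and of basis elements $y''K_{\beta''}x''$ of smaller filtration degree with $\hgt x''\ge d$. The former contribute elements of $J_d$. The induction hypothesis applies to the products $(yK_\beta y''K_{\beta''})x''$.
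\end{proof}

For a weight $\lambda$ and $d\ge1$, define
\[
Q(\lambda,d)=A\Big/\Big(J_d+\sum_\beta A(K_\beta-\lambda(K_\beta))\Big),\qquad Z(\lambda)=Q(\lambda,1).
\]
The \emph{Verma module} $Z(\lambda)$ has basis $\cB_-$. Its weight spaces are finite dimensional, and it has a unique simple quotient $\cL(\lambda)$. The images of the $J_e$ filter $Q(\lambda,d)$ by Verma modules, one for each $x\in\cB_+$ of height less than $d$. The top one is $Z(\lambda)$, and the others are $Z(\mu)$ with $\mu>\lambda$.

Let $P_\lambda$ be the unique element of $\cP_g$ divisible by $\prod_{k=1}^n(u-\an{w_k(\lambda)})$.

\begin{proposition}\label{verma}
The module $Z(\lambda)$ has central character $P_\lambda$. If $\lambda$ lies in a generic class, then $Z(\lambda)=\bigoplus_{a\in\Z_{\ge0}^n}L(\lambda-a)$ over $U$. Its composition factors, each occurring once, are then the $\cL(\lambda-a)$ such that, for every $k$, either $a_k=0$ or $P_\lambda(\an{q^{-2a_k}w_k(\lambda)})=0$.
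\end{proposition}

\begin{proof}
Let $\lambda$ be generic. Then $Z(\lambda)$ is a quotient of $M(\lambda)$, and its character gives the decomposition over $U$. For $k>0$ we have $\tau_k=0$ on $Z(\lambda)^\lambda$, so the central character is $P_\lambda$ by \eqref{key}. By Lemma \ref{span}, all the steps $z_{-k}$ with $k>0$ are nonzero on these multiplicity spaces. By \eqref{key}, the step $z_k$ from $\lambda-a$ vanishes exactly when $a_k=0$ or $P_\lambda(\an{q^{-2a_k}w_k(\lambda)})=0$. This gives the composition factors.

Each $\Omega_k$ has weight zero, so it is congruent modulo $J_1$ to an element of $U^0$. Its value on $Z(\lambda)$ is therefore a regular function of $\lambda$. So are the coefficients of $P_\lambda$, and the first assertion follows for all $\lambda$ by density.
\end{proof}

\begin{theorem}\label{hwc}
Suppose $\deg g\ge n$. Every object of $\calo$ has finite length, and $\calo=\bigoplus_{P\in\cP_g}\calo_P$, where $\calo_P$ consists of the modules with generalized central character $P$. Each $\calo_P$ is a highest weight category in the sense of \cite{CPS}. Its simple objects are the finitely many $\cL(\lambda)$ for which $\prod_k(u-\an{w_k(\lambda)})$ divides $P$.
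\end{theorem}

\begin{proof}
With the center available, the argument of \cite{BGG} applies. Every $P\in\cP_g$ is nonzero, so the set $\Xi_P=\{\lambda:P_\lambda=P\}$ is finite. Each nonzero subquotient of $Z(\lambda)$ has a highest weight vector with weight in $\Xi_{P_\lambda}$. Hence the length of $Z(\lambda)$ is at most $\sum_{\mu\in\Xi_{P_\lambda}}\dim Z(\lambda)_\mu$. Every object of $\calo$ is a quotient of a finite sum of modules $Q(\lambda,d)$. So it has finite length, and it splits by generalized central characters.

Let $\lambda\in\Xi_P$. Choose $d\ge1$ larger than $\hgt(\mu-\lambda)$ for all $\mu\in\Xi_P\cap(\lambda+\Z^n)$. Then $\Hom_A(Q(\lambda,d),N)=N_\lambda$ for $N\in\calo_P$. The component of $Q(\lambda,d)$ in $\calo_P$ is thus projective. It maps onto $Z(\lambda)$, with kernel filtered by modules $Z(\mu)$, $\mu>\lambda$. Finally, $\cL(\lambda)$ occurs once in $Z(\lambda)$, and the other composition factors have smaller highest weight.
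\end{proof}

\section{Finite dimensional modules}\label{sfd}

In this section and the next, $g$ is arbitrary. By (F1) and \eqref{branch}, a finite dimensional $A$-module is a direct sum of $\Gamma_\sigma$-modules. Fix $\Gamma=\Gamma_\sigma$, and put $\varepsilon=\sigma(K_{2\eps_n})$. This sign also equals $\sigma(K_{2\eps_k})$ for every $k$. For $\mu=\sigma+\beta$ define
\[
\ell_k(\mu)=\beta_k+n+1-k\quad(1\le k\le n),\qquad \ell_{n+1}(\mu)=0 .
\]
Then $\mu\in\Gamma$ if and only if $\ell_1>\dots>\ell_n>\ell_{n+1}$, and $x_k=\varepsilon q^{2\ell_k}$. The letter $s$ will always denote an element of $\frac12+\Z_{\ge0}$. The numbers
\[
u_s=\varepsilon(q^{2s}+q^{-2s})
\]
are distinct, and $\an{w_{\pm k}}=u_{\ell_k\pm1/2}$. So \eqref{key} has the following meaning. A step in which $\ell_k$ crosses $s$, followed by the reverse step, is a nonzero multiple of $\Omega(u_s)$. If the step leaves $\Gamma$, then $\Omega(u_s)$ acts by zero at its starting point.

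For $\lambda,\mu\in\Gamma$ and $1\le k\le n$, put
\[
I_k(\lambda,\mu)=\big\{s:\ \max(\ell_{k+1}(\lambda),\ell_{k+1}(\mu))<s<\min(\ell_k(\lambda),\ell_k(\mu))\big\}.
\]
These $n$ sets are disjoint. As before, $M(\lambda)=A\otimes_UL(\lambda)$.

\begin{proposition}\label{homs}
The $\ZZ(A)$-module $M(\lambda)^\mu$ is generated by $z^{\mu-\lambda}f_0$, and
\[
M(\lambda)^\mu\cong\ZZ(A)\Big/\Big(\prod_{s\in I_k(\lambda,\mu)}\Omega(u_s):\ 1\le k\le n\Big).
\]
\end{proposition}

\begin{proof}
Using Lemma \ref{square}, bring opposite letters of a word together, and replace their product by a central element using \eqref{key}. Repeating this shows that $z^{\mu-\lambda}f_0$ is a generator.

We claim that, for any $\Gamma$-module $N$ and any $\nu\in\sigma+\Z^n$, the product of the $\Omega(u_s)$ over $\ell_{k+1}(\nu)<s<\ell_k(\nu)$ kills $N^\nu$. This is trivial if $\nu\notin\Gamma$. Otherwise, the factor with $s=\ell_k(\nu)-\frac12$ acts as a multiple of $z_kz_{-k}$. The other factors are central, and their product kills $N^{\nu-\eps_k}$ by induction on $\ell_k-\ell_{k+1}$. This proves the claim.

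Some path of minimal length from $\lambda$ to $\mu$ passes through a point $\nu$ at which $\ell_k$ is the minimum, and $\ell_{k+1}$ the maximum, in the definition of $I_k$. Since $z^{\mu-\lambda}$ is a multiple of the word for this path, the stated relations hold.

It remains to compare dimensions. If some $I_k$ is empty, both sides are zero. Otherwise, the leading forms of the $n$ relations are the functions $R\mapsto\prod_{s\in I_k}R(u_s)$ on $\C[u]_{<n}$. A common zero $R$ has $n$ distinct roots, so $R=0$. By B\'ezout's theorem, the quotient ring has dimension $\prod_k|I_k|$.

On the other hand, $M(\lambda)\cong S\otimes L(\lambda)$ over $U$. We use the symplectic Pieri rule \cite[Theorem 4.1]{Su}, \cite[Theorem 3.2(1)]{Ok}, identifying $\lambda$ and $\mu$ with the partitions $\lambda-\sigma$ and $\mu-\sigma$. It says that the multiplicity of $L(\mu)$ in $L(d\eps_1)\otimes L(\lambda)$ is the number of partitions $\xi$ such that $\lambda/\xi$ and $\mu/\xi$ are horizontal strips of total size $d$. Summing over $d$, we count the $\xi$ with
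\[
\max(\lambda_{k+1},\mu_{k+1})\le\xi_k\le\min(\lambda_k,\mu_k)\qquad(1\le k\le n).
\]
There are $\prod_k|I_k|$ of them.
\end{proof}

Fix $P\in\cP_g$, and call $s$ a \emph{wall} if $P(u_s)=0$. Put $M(\lambda,P)=M(\lambda)/\mathfrak m_PM(\lambda)$. The proposition gives
\begin{equation}\label{mult}
\dim M(\lambda,P)^\mu=\begin{cases}1&\text{if every $I_k(\lambda,\mu)$ contains a wall,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The reduction of words in its proof also shows the following. In a $\Gamma$-module with central character $P$,
\begin{equation}\label{twice}
\text{a word along which some $\ell_k$ crosses the same wall twice is zero.}
\end{equation}
Indeed, the interchanges in Lemma \ref{square} do not alter the crossings made by each $\ell_k$. So at some stage we cancel a pair of steps across that wall, and obtain the factor $P(u_s)=0$.

\begin{proposition}\label{simple}
The module $M(\lambda,P)$ is nonzero if and only if each interval $(\ell_{k+1}(\lambda),\ell_k(\lambda))$ contains a wall. In that case it has a unique simple quotient $\cL(\lambda,P)$. Over $U$, this quotient is the direct sum of the $L(\mu)$, $\mu\in\Gamma$, such that for every $k$ there is no wall between $\ell_k(\mu)$ and $\ell_k(\lambda)$.
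\end{proposition}

\begin{proof}
The module is generated by $M(\lambda,P)^\lambda$, so the first two assertions follow from \eqref{mult}. A weight $\mu$ survives in the simple quotient if and only if some word from $\lambda$ to $\mu$ and back is nonzero. If a wall separates $\ell_k(\mu)$ from $\ell_k(\lambda)$, all such words vanish by \eqref{twice}.

Suppose that there is no such wall. A minimal path from $\lambda$ to $\mu$ then stays in $\Gamma$, because walls separate consecutive coordinates. Following it and retracing it gives a nonzero multiple of a product of values $P(u_s)\ne0$.
\end{proof}

\begin{theorem}\label{fd}
The simple module $\cL(\lambda)$ is finite dimensional if and only if $\lambda$ lies in a dominant class and $P_\lambda(u_s)=0$ for some $s<\ell_n(\lambda)$. In that case let $s_k$ be the largest wall of $P_\lambda$ below $\ell_k(\lambda)$. Then, over $U$,
\[
\cL(\lambda)=\bigoplus_{\mu\in\Gamma:\ s_k<\ell_k(\mu)\le\ell_k(\lambda)\text{ for all }k}L(\mu).
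\]
If $P$ has exactly $m\ge1$ walls, there are exactly $\binom{m-1}n$ finite dimensional simple $\Gamma$-modules with central character $P$. If it has no walls, there are none.
\end{theorem}

\begin{proof}
If $\cL(\lambda)$ is finite dimensional, then $\lambda$ is dominant and $\cL(\lambda)$ is a quotient of $M(\lambda,P_\lambda)$. By Proposition \ref{simple}, there is a wall below $\ell_n(\lambda)$.

Conversely, each $\ell_k(\lambda)+\frac12$ is a wall of $P_\lambda$, by the definition of $P_\lambda$. If there is also a wall below $\ell_n(\lambda)$, then Proposition \ref{simple} applies. The module $\cL(\lambda,P_\lambda)$ has the displayed decomposition. It is thus finite dimensional with highest weight $\lambda$, and equals $\cL(\lambda)$.

Finally, the highest weights in question are obtained by choosing $n$ of the $m-1$ gaps between consecutive walls, and taking the largest integer in each as the $\ell_k$.
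\end{proof}

\section{Semisimplicity}\label{sweyl}

\begin{theorem}\label{weyl}
These three conditions on $A_g$ are equivalent.
\begin{enumerate}
\item All finite dimensional modules are semisimple.
\item For each $\varepsilon=\pm1$, no $P\in\cP_g$ vanishes at $n+2$ of the points $\varepsilon(q^{2s}+q^{-2s})$, $s\in\frac12+\Z_{\ge0}$.
\item For each $\sigma$ and $P$, there is at most one finite dimensional simple $\Gamma_\sigma$-module with central character $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{fd}.

Assume (3). To prove (1), it suffices to consider a finite dimensional $\Gamma_\sigma$-module $N$ with a single generalized central character $P$. All its composition factors are then isomorphic to one module $\cL(\lambda)$, and $P=P_\lambda$. So $N$ is generated by $N^\lambda$, and $N^{\lambda+\eps_k}=0$ for $1\le k\le n$. By \eqref{key}, the $n$ elements $\Omega(\an{w_k(\lambda)})$ kill $N^\lambda$. These elements generate $\mathfrak m_P$. Hence each nonzero $f\in N^\lambda$ generates a quotient of $M(\lambda,P)$. By \eqref{mult} this quotient contains $L(\lambda)$ only once, so it has length one. Thus $N$ is a sum of simple modules.

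Now suppose that (2) fails. Choose $\sigma$, $P$ and consecutive walls $s_1>\dots>s_{n+2}$. Define $\lambda\in\Gamma_\sigma$ by $\ell_k(\lambda)=s_{k+1}+\frac12$, and put $\mu=\lambda-\eps_n$. Then $s_{k+1}\in I_k(\lambda,\mu)$ for $k<n$, and $s_{n+2}\in I_n(\lambda,\mu)$. By \eqref{mult}, both $L(\lambda)$ and $L(\mu)$ occur in $M(\lambda,P)$.

By \eqref{twice}, the summands $L(\nu)$ with $\ell_1(\nu)>s_1$ form a submodule of $M(\lambda,P)$. The quotient is finite dimensional and still contains $L(\lambda)$ and $L(\mu)$. Its only simple quotient is $\cL(\lambda,P)$, which does not contain $L(\mu)$, because the wall $s_{n+1}$ separates $\ell_n(\mu)$ from $\ell_n(\lambda)$. This module is therefore indecomposable and not simple, and (1) fails.
\end{proof}

\begin{corollary}\label{lowdeg}
If $\deg g=n$, there are no nonzero finite dimensional modules. If $\deg g=n+1$, all finite dimensional modules are semisimple. For every $m\ge n+1$, there is a $g$ of degree $m$ for which complete reducibility holds and nonzero finite dimensional modules exist.
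\end{corollary}

\begin{proof}
If $\deg g\ge n$, each $P\in\cP_g$ has at most $\deg g$ walls. This gives the first two claims. In the space of polynomials $g$ of degree at most $m$, requiring some $P\in\cP_g$ to have $n+1$ given walls defines a hyperplane. Requiring $n+2$ given walls defines a subspace of codimension two. Take $g$ of degree $m$ on one of the hyperplanes and outside these countably many subspaces.
\end{proof}

\section{Rank one}\label{srankone}

Let $n=1$ and $\sq=q^2$, so that $U=U_{\sq}(\mathfrak{sl}_2)$. Let
\[
\widehat C=(\sq-\sq^{-1})^2FE+\sq K+\sq^{-1}K^{-1},
\]
the multiple of the Casimir element that corresponds to $\an{x_1}$. Take a highest weight vector $X\in V$, put $Y=F\cdot X$, and normalize $\cu=\sq Y\otimes X-X\otimes Y$. By \eqref{trace}, the defining relation of $A_g$ is
\[
\sq YX-XY=C_0,\qquad C_0=(Dg)(\widehat C).
\]
This is the algebra of \cite[Definition 1.1]{GGK} with parameter $\sq$, and every central element $C_0$ arises in this way. Corollary \ref{lowdeg} shows that complete reducibility holds for every nonzero $C_0$ of degree at most one in $\widehat C$. The example in \cite[\S10]{GGK} is one such $C_0$, with $\sq$ transcendental.

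\begin{proposition}
Define a polynomial $h$ by
\[
h(\an x)=\frac{\an{q^2x}\,g(\an{qx})-\an{q^{-2}x}\,g(\an{q^{-1}x})}{x-x^{-1}} .
\]
For every $C_0$, the center of $A$ is the polynomial ring generated by
\[
\sq Y\widehat CX-X\widehat CY-h(\widehat C).
\]
\end{proposition}

\begin{proof}
Let $N$ be a $\Gamma$-module with $\Gamma$ generic. The element $\sq Y\widehat CX-X\widehat CY$ commutes with $U$, and acts on $N^\mu$ by $\sum_{i=\pm1}\an{q^2x_i}\gamma_i\tau_i$. By \eqref{key}, this equals $h(\an{x_1})+(\sq-\sq^{-1})\Omega_0$. By faithfulness, the displayed element is $(\sq-\sq^{-1})\Omega_0$. Now apply Theorem \ref{center}.
\end{proof}

\noindent{\bf Counterexample to triviality of the center.}
For $C_0=1$ we may take $g=u/\zeta$, and the central element is
\[
\sq Y\widehat CX-X\widehat CY-(\sq+1+\sq^{-1})\widehat C .
\]
On the Verma module whose highest weight vector has $K$-eigenvalue $r$, it acts by $-(1+\sq^{-1})(\sq^2r+\sq^{-1}r^{-1})$. So it is not a scalar.

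\begin{remark}
The proof of \cite[Theorem 11.1]{GGK} goes wrong in Case 2 of its Step 1. In the notation used there, the term $[X,Yb_1X]$ contributes
\[
Y\big(\sq\,\eta_{-1}(b_1)-\eta_0(b_1)\big)X^2,
\]
because $XY=\sq YX-C_0$. The factor $\sq$ is omitted in that proof. Once it is restored, the decisive equation $(\sq-1)\eta_0(C_0)\eta_{-1}(b_1)=0$ of Step 2 becomes $0=0$. \hfill$\Diamond$
\end{remark}

\end{document}
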